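\documentclass[epj]{svjour}
\usepackage{amssymb,amsmath}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ares}{a_{\rm res}}
\newcommand{\sres}{s_{\rm res}}
\newcommand{\ab}{\bar a}

\begin{document}

\title{Feshbach resonances in the $^6$Li-$^{40}$K Fermi-Fermi mixture:\\ Decay from three parameters and limits on the strength at all fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{We derive formulas for the spin-dipole decay of $s$-wave Feshbach resonances whose only interaction parameters are $C_6$ and the singlet and triplet scattering lengths. They give the resonance length, the branching between exit channels and the molecular lifetime. For six $^6$Li-$^{40}$K resonances, whose resonance lengths span a factor of 180, they reproduce published coupled channels values within 15\% with nothing fitted. In the same quantum defect model we prove a sharp upper bound on the resonance strength for any heteronuclear alkali pair. We use it to bound the $^6$Li-$^{40}$K resonances at all fields above 300\,G, in all channels free of spin-exchange loss. None is as strong as the strongest known ones, and every lossless one has $\sres<0.001$.}
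\maketitle

\section{Introduction}

Interaction control in the $^6$Li-$^{40}$K mixture relies on narrow Feshbach resonances between 100 and 220\,G \cite{Wille,Tiemann,Tiecke}. Naik {\em et al.} \cite{Naik} showed that the wider ones all decay through spin-dipole coupling to $d$ waves. They computed the strength and decay of 27 resonances by the coupled channels method, and Jag {\em et al.} \cite{Jag} later measured the molecular lifetime.

Elastic properties can also be obtained from a quantum defect model with three parameters \cite{Burke,Gao05,Hanna}. Makrides and Gao \cite{Makrides} used it to list the resonances of three Li-K channels up to 1000\,G. As noted in Ref.~\cite{Naik}, this model has no coupling between partial waves and gives no decay rates. Dipolar coupling has been added to quantum defect theory numerically \cite{Ruzic,Croft}, and dipolar relaxation has been treated with single-channel distorted waves \cite{Janssen,Deng}. The analytic lifetime formula of Ref.~\cite{Kohler} holds for halo molecules and needs the loss rate as input.

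We address two questions left by this work. The first is whether the decay of a multichannel resonance follows from the same three parameters. The second is whether a strong resonance, perhaps a lossless one, lies beyond the fields that have been scanned.

In Sec.~\ref{sec:general} we derive the decay formulas and a bound on the strength. Section~\ref{sec:case} works through the 155\,G resonance. Section~\ref{sec:survey} tests further resonances and extends the survey to all higher fields, and Sec.~\ref{sec:concl} discusses the consequences. All our numbers were evaluated by hand.

\section{Resonances with decay in the three-parameter model}
\label{sec:general}

We use the standard parameters \cite{Naik,Chin}. A resonance at $B_0$ has width $\Delta$, background scattering length $a_{\rm bg}$, relative magnetic moment $\delta\mu$ and decay rate $\gamma$. Its strength and length are
\begin{equation}
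\sres=\frac{a_{\rm bg}\Delta\,\delta\mu}{\ab\bar E},\qquad
\ares=\frac{a_{\rm bg}\Delta\,\delta\mu}{\hbar\gamma}.
\end{equation}
Here $\ab$ is the mean scattering length \cite{Gribakin}, $\bar E=\hbar^2/2\mu\ab^2$, and $\mu$ is the reduced mass. For $|a_{\rm bg}|\ll|a|\ll\ares$ the loss rate coefficient is $K_2=(h/\mu)a^2/\ares$.

Lengths are measured in $R_{\rm vdW}=\frac12(2\mu C_6/\hbar^2)^{1/4}$ and energies in $E_{\rm vdW}=\hbar^2/2\mu R_{\rm vdW}^2$. The potential is then $-16/r^6$, and $\ab=0.956$.

\subsection{Model and elastic properties}

The model \cite{Gao05,Hanna} consists of the radial equation
\begin{equation}
\Psi''=\left[\ell(\ell+1)/r^2-16/r^6+W-E\right]\Psi
\end{equation}
and the boundary condition
\begin{equation}
\Psi\simeq q^{-1/2}\sin(y-\hat\nu)\,v\qquad(r\to0).
\label{eq:bc}
\end{equation}
Here $q=4/r^3$, $y=2/r^2+\pi/8$, and $v$ is a constant spin vector. With $P$ the singlet projector,
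\begin{equation}
\hat\nu=\nu_sP+\nu_t(1-P),\qquad \cot\nu_{s,t}=a_{s,t}/\ab-1 .
\end{equation}
We set $\delta=\nu_s-\nu_t$.

The operator $W$ is the hyperfine and Zeeman energy, measured from the entrance channel $\ket o$. We take $\ket o$ to be the lowest channel with its spin projection $M$, so that there is no spin-exchange loss. The channels $\ket n$ with this $M$ have thresholds $\kappa_n^2\geq0$.

Let $\phi_\kappa$ be the bounded $s$ wave at energy $-\kappa^2$, scaled to $q^{-1/2}\sin[y-\vartheta(\kappa^2)]$ at short range. At zero energy, the solutions that start as $q^{-1/2}\sin y$ and $q^{-1/2}\cos y$ tend to
\begin{equation}
\sqrt{\ab}\quad\text{and}\quad(r-\ab)/\sqrt{\ab},
\label{eq:zero}
\end{equation}
respectively \cite{Gribakin}, so $\vartheta(0)=0$. The Wronskian of two solutions at neighboring energies gives $\int\phi_\kappa^2dr=\vartheta'\equiv d\vartheta/d\kappa^2$. For numerical values we use the interpolation formula of Raab and Friedrich \cite{Raab},
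\begin{align}
\vartheta&=(\vartheta_<+16\kappa^4\vartheta_>)/(1+16\kappa^4),\label{eq:RF}\\
\vartheta_<&=0.9560\kappa-0.4194\kappa^2,\nonumber\\
\vartheta_>&=1.0267\kappa^{2/3}-\pi/8+0.1288\kappa^{-2/3}.\nonumber
\end{align}
Its derivative $\vartheta'$ decreases with $\kappa^2$.

At $B_0$ there is a bounded zero-energy solution $\Psi=\sum_nA_n\phi_{\kappa_n}\ket n$. Define $\eta_n=\vartheta(\kappa_n^2)-\nu_t$ and the singlet vector $\chi=\sin\delta\,Pv$. Comparing the coefficients of $\cos(y-\nu_t)$ and $\sin(y-\nu_t)$ in Eq.~(\ref{eq:bc}) gives
\begin{equation}
A_n\sin\eta_n=\chi_n,\qquad P\cot\hat\eta\;\chi=\cot\delta\;\chi ,
\label{eq:eig}
\end{equation}
where $\hat\eta$ is diagonal with entries $\eta_n$. Since $^6$Li has nuclear spin 1, this eigenvalue problem has dimension at most three.

Now let $\Psi_B$ be the zero-energy solution at a nearby field, with entrance component tending to $r-a$. Green's identity gives
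\[
A_o\sqrt{\ab}\simeq(B-B_0)\int\Psi\cdot(\partial_BW)\Psi_B\,dr .
\]
Near the pole $\Psi_B\simeq-a\Psi/(A_o\sqrt{\ab})$. Moreover $\int\Psi\cdot(\partial_BW)\Psi\,dr=\delta\mu\,N$, where $N$ is the closed-channel norm. Comparison with $a\simeq-a_{\rm bg}\Delta/(B-B_0)$ yields
\begin{equation}
\sres=\frac{\ab^2A_o^2}{N},\qquad N=\sum_{n\neq o}A_n^2\vartheta'_n .
\label{eq:sres}
\end{equation}
So far this is a rearrangement of the known elastic theory \cite{Makrides,Jachymski}.

\subsection{Inelastic properties}

The spin-dipole interaction is
\[
V=(d/r^3)\left[\vec s_1\cdot\vec s_2-3(\vec s_1\cdot\hat r)(\vec s_2\cdot\hat r)\right],
\]
with $d=(2\mu/\hbar^2)\,\mu_0g_s^2\mu_B^2/4\pi$. We treat it to first order in the amplitude. It changes $M$ through the operators
\begin{equation}
t_{\pm1}=s_{1z}s_{2\pm}+s_{1\pm}s_{2z},\qquad t_{\pm2}=s_{1\pm}s_{2\pm}.
\end{equation}
Their angular coefficients have moduli $\frac32|\sin\Theta\cos\Theta|$ and $\frac34\sin^2\Theta$. Both are pure $d$ waves with mean square $3/10$.

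Consider an exit channel $\ket\lambda$ with energy release $k_\lambda^2$. Let $u_k$ be the $d$ wave with unit amplitude at infinity and short-range form $Uq^{-1/2}\sin(y-\nu_t)$. In each channel with the spin projection of $\lambda$, let $h_n$ be the outgoing or decaying $d$ wave, scaled to $q^{-1/2}\sin(y-\nu_t-\tilde\eta_n)$. The phase $\tilde\eta_n$ is complex in open channels. The matching that led to Eq.~(\ref{eq:eig}) gives the exit state
\begin{align}
&\Phi_\lambda=u_k\ket\lambda+\sum_n\frac{\tilde\chi_n}{\sin\tilde\eta_n}h_n\ket n,\label{eq:exit}\\
&(\cot\delta-P\cot\hat{\tilde\eta})\,\tilde\chi=UP\ket\lambda,\qquad P\tilde\chi=\tilde\chi.\nonumber
\end{align}

The energy-normalized final state is $\Phi_\lambda^*/\sqrt{\pi k_\lambda}$. By the golden rule, $\Psi$ loses probability at the rate $\Lambda/\hbar$, where
\begin{equation}
\Lambda=\frac{3d^2}{5}\sum_\lambda\frac1{k_\lambda}\left|\int_0^\infty\frac{\Phi_\lambda^T\,t\,\Psi}{r^3}\,dr\right|^2
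\label{eq:Lambda}
\end{equation}
and $t$ is the operator that connects the two projections. Each wave function is $O(r^{3/2})$ at the origin, so the integrand is bounded. No cutoff, and hence no fourth parameter, is needed.

The scattering state of unit density has radial function $\sqrt{4\pi}\,\Psi_B$. Near the pole this gives $\hbar K_2=4\pi a^2\Lambda/(\ab A_o^2)$, so that
\begin{equation}
\ares=\ab A_o^2/\Lambda,\qquad\hbar\gamma=\Lambda/N .
\label{eq:ares}
\end{equation}
The terms of the sum in Eq.~(\ref{eq:Lambda}) give the branching ratios.

For a molecule bound by $\kappa^2$, the same equations hold with $\kappa_n^2\to\kappa_n^2+\kappa^2$ and $k_\lambda^2\to k_\lambda^2-\kappa^2$. Only exit channels that remain open contribute. The entrance component is now normalizable, and the lifetime is
\begin{equation}
\tau=\hbar\,(N+A_o^2\vartheta'_o)/\Lambda .
\label{eq:tau}
\end{equation}
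This holds both inside and outside the halo regime.

\subsection{Radial integrals}

The integrals simplify through a property of the $r^{-6}$ potential. Let $u\to r^3$ be the zero-energy $d$ wave with short-range phase $\nu$, and define
\[
\sigma=(3r^2u-r^3u')/16 .
\]
Differentiating, with $u''=(6/r^2-16/r^6)u$, we find
\begin{equation}
\sigma'=u/r^3,\qquad\sigma''=-16\sigma/r^6 .
\label{eq:ladder}
\end{equation}
The $d$ wave multiplied by the dipolar factor $r^{-3}$ is therefore the derivative of a zero-energy $s$ wave.

At short range $\sigma\propto q^{-1/2}\cos(y-\nu)$, and at long range $\sigma'\to1$. By Eq.~(\ref{eq:zero}), $\sigma=\sigma_1+\sigma_2\tan\nu$, where $\sigma_1\to r-\ab$ and $\sigma_2\to\ab$ are zero-energy $s$ waves.

Equation (\ref{eq:ladder}) implies $(\partial_r^2+16/r^6)(r\sigma)=2u/r^3$. We multiply by $\phi_\kappa$ and integrate by parts twice. The boundary term at the origin is $O(r)$ and vanishes. For $\kappa>0$ this gives
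\begin{align}
G&\equiv\int_0^\infty\frac{\phi_\kappa u}{r^3}\,dr=g_1+g_2\tan\nu,\label{eq:G}\\
g_i&=\frac{\kappa^2}{2}\int_0^\infty r\,\phi_\kappa\,\sigma_i\,dr .\nonumber
\end{align}
The functions $g_{1,2}(\kappa^2)$ are the same for all atom pairs. Table~\ref{tab:g} lists the values we need.

For the entrance channel the same step gives
\[
\int_0^R\phi_0\,u\,r^{-3}dr\simeq\sqrt{\ab}\,[R+\ab(\tan\nu-1)/2]
\]
at large $R$. Choose $1\ll R\ll1/k$. Beyond $R$, the function $u$ continues as the free wave $(15/k^3)\,kr\,j_2(kr)$. Since $\int_0^\infty j_2(x)x^{-2}dx=\pi/16$, we obtain
\begin{equation}
G_o=\sqrt{\ab}\left[\frac{15\pi}{16k}+\frac{\ab}{2}(\tan\nu-1)\right],
\label{eq:Go}
\end{equation}
up to terms that vanish as $k\to0$.

\begin{table}
\centering
\begin{tabular}{|c|cccc|}
\hline
$\kappa^2$ & 2.0 & 2.6 & 7.5 & 10\\ \hline
$g_1$ & 0.80 & 0.67 & 0.14 & 0.00\\
$g_2$ & 0.74 & 0.75 & 0.70 & 0.65\\ \hline
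\end{tabular}
\caption{The functions in Eq.~(\ref{eq:G}), evaluated by hand with Numerov's recursion (step 0.1) and Simpson's rule. For example, at $\kappa^2=2.6$ and $r=0.8,1.0,\dots,2.0$ one has $\phi_\kappa=0.240$, 0.491, 0.461, 0.368, 0.278, 0.206, 0.151. Checks of the $r^{-3}$ form against the $r\sigma$ form at $\kappa^2=2.6$ and 7.5 agree within 0.02. Over this range $g_1\approx\frac12\ln(10/\kappa^2)$.}
\label{tab:g}
\end{table}

Equations (\ref{eq:exit})--(\ref{eq:tau}) assume only the model and the golden rule. To obtain a formula that can be evaluated by hand, we make two further approximations suited to Li-K.

First, $\delta$ is small. We keep only the component of $\Phi_\lambda$ in channel $\lambda$, with the diagonal phase $\nu_t+p_\lambda\delta$, where $p_\lambda=\bra\lambda P\ket\lambda$. The omitted components are of order $\delta\sqrt{p_\lambda}$.

Second, $k_\lambda^2\lesssim0.4$. Substitution shows that
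\[
u+\tfrac{k^2}{21}\left(\tfrac32r^2u-r^3u'\right)
\]
solves the $d$-wave equation to first order in $k^2$. Its phase $\nu$ is lower than that of $u$ by $4k^2/21$. We compensate for this shift in $u$ and drop the second term from the integrals. At $\kappa^2=2.6$ and $k^2=0.36$ the dropped term is about 1\% of $G$.

The resulting working formula is
\begin{equation}
\Lambda\approx\frac{d^2}{375}\sum_\lambda k_\lambda^5\Big(\sum_n\bra\lambda t\ket n A_nG_n\Big)^2 .
\label{eq:work}
\end{equation}
Here $G_n$ is given by Eq.~(\ref{eq:G}) or (\ref{eq:Go}), taken at $\nu=\nu_t+p_\lambda\delta+4k_\lambda^2/21$. We have no rigorous error bound for these two approximations, and test them in Sec.~\ref{sec:survey}.

\subsection{Upper bound on the strength}

Widths of individual resonances have been expressed through quantum defect parameters before \cite{Jachymski,Naidon}, and the channel couplings are known to scale with the singlet-triplet difference \cite{Makrides}. The following bound needs no knowledge of the resonant state.

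{\em Let $p=\bra oP\ket o$, and let $\vartheta'_{\min}$ be the smallest $\vartheta'_n$ among the closed channels. Every resonance of the model satisfies}
\begin{equation}
\sres\leq\frac{p(1-p)(a_t-a_s)^2}{\ab^2+[\,pa_t+(1-p)a_s-\ab\,]^2}\;\frac{\ab^2}{\vartheta'_{\min}} .
\label{eq:bound}
\end{equation}
{\em Equality holds when there are two channels.}

To prove this, put $w=\sin\hat\nu\,v$ and $C=\cot\hat\nu$. The coefficients of $\cos y$ and $\sin y$ in Eq.~(\ref{eq:bc}) give
\[
A_n\sin\vartheta_n=w_n,\qquad A_n\cos\vartheta_n=(Cw)_n .
\]
Hence $\sum_nA_n^2=|v|^2$. Since $\vartheta_o=0$, we also have $w_o=0$ and $A_o=(Cw)_o$.

If $p=0$ or 1, then $\ket o$ is an eigenvector of $C$ and $A_o=0$. Otherwise $C$ leaves invariant the plane spanned by $P\ket o$ and $(1-P)\ket o$. Let $\ket{\bar o}$ be the unit vector in this plane orthogonal to $\ket o$. Its singlet fraction is $1-p$. With $\zeta=\langle\bar o|w\rangle$,
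\begin{align*}
A_o&=\zeta\,C_{o\bar o},\\
\sum_{n\neq o}A_n^2&=|w|^2+\sum_{n\neq o}(Cw)_n^2\geq\zeta^2(1+C_{\bar o\bar o}^2).
\end{align*}
The matrix elements are
\begin{align*}
C_{o\bar o}^2&=p(1-p)(a_t-a_s)^2/\ab^2,\\
C_{\bar o\bar o}&=[pa_t+(1-p)a_s]/\ab-1 .
\end{align*}
Inserting these into Eq.~(\ref{eq:sres}) gives Eq.~(\ref{eq:bound}). If $\ket{\bar o}$ is the only closed channel, each inequality is an equality.

\section{Case study of the 155\,G resonance}
\label{sec:case}

We take $a_s=52.61\,a_0$, $a_t=64.41\,a_0$ and $C_6=2322$\,a.u.\ unchanged from Refs.~\cite{Tiemann,Naik}. These give $R_{\rm vdW}=40.78\,a_0$, $E_{\rm vdW}/h=207.55$\,MHz, $\nu_t=0.9930$, $\delta=0.2417$ and $d=0.02494$. From here on, thresholds are quoted as frequencies.

\subsection{Spin structure}

Atomic states are labelled alphabetically by energy, with Li first. Let $\omega=2.8031\,B$\,MHz/G and
\[
R_\pm^2=(\omega\pm76.07\,{\rm MHz})^2+(215.16\,{\rm MHz})^2 .
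\]
Define $c_\pm=\cos\theta_\pm$ and $s_\pm=\sin\theta_\pm$ by $\sin2\theta_\pm=215.16\,{\rm MHz}/R_\pm$. In the basis $\ket{m_s,m_I}$ the Li states are $\ket c=\ket{\downarrow,-1}$, $\ket f=\ket{\uparrow,1}$ and
\begin{align*}
\ket a&=c_+\ket{\downarrow,1}-s_+\ket{\uparrow,0},\\
\ket e&=s_+\ket{\downarrow,1}+c_+\ket{\uparrow,0},\\
\ket b&=c_-\ket{\downarrow,0}-s_-\ket{\uparrow,-1},\\
\ket d&=s_-\ket{\downarrow,0}+c_-\ket{\uparrow,-1}.
\end{align*}
Their energies in MHz are $76.07\mp\omega/2$ for $c,f$, $-38.03\mp R_+/2$ for $a,e$, and $-38.03\mp R_-/2$ for $b,d$.

For K, a prime marks the upper hyperfine manifold:
\begin{align*}
\ket m&=\alpha_m\ket{\uparrow,m-\tfrac12}+\beta_m\ket{\downarrow,m+\tfrac12},\\
\ket{m'}&=\beta_m\ket{\uparrow,m-\tfrac12}-\alpha_m\ket{\downarrow,m+\tfrac12}.
\end{align*}
With $x=B/458.8$\,G and $\rho_m^2=1-4mx/9+x^2$, one has
\[
\alpha_m^2=1-\beta_m^2=\tfrac12[1+(2m/9-x)/\rho_m].
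\]
The energies are $\mp642.9\rho_m$\,MHz, with $\rho_{9/2}=1-x$. Small nuclear Zeeman terms are not displayed.

For $M=m+\frac12$, a general singlet vector is
\[
\chi=\sum_{i=-1}^{1}z_i\big(\ket{\uparrow,i;\downarrow,M-i}-\ket{\downarrow,i;\uparrow,M-i}\big),
\]
where terms with $|M-i|>4$ are absent. Its channel components are
\begin{align}
\chi_{f,m-1}&=\beta z_1, & \chi_{c,m+2}&=-\alpha z_{-1},\nonumber\\
\chi_{a,m}&=-c_+\alpha z_1-s_+\beta z_0, & \chi_{b,m+1}&=-c_-\alpha z_0-s_-\beta z_{-1},\nonumber\\
\chi_{e,m}&=-s_+\alpha z_1+c_+\beta z_0, & \chi_{d,m+1}&=-s_-\alpha z_0+c_-\beta z_{-1}.
\label{eq:chi}
\end{align}
In each entry, $\alpha$ and $\beta$ belong to the K state of that channel. Primed channels follow from $(\alpha,\beta)\to(\beta,-\alpha)$. Equation (\ref{eq:eig}) becomes $\mathcal Mz=2\cot\delta\,z=8.113\,z$, where $\mathcal M$ is the matrix of the quadratic form $\sum_n\chi_n^2\cot\eta_n$.

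\subsection{Scattering properties}

\begin{table*}
\centering
\begin{tabular}{|c|rrrr|rr|rr|}
\hline
 & Threshold & & & & \multicolumn{2}{c|}{Exit $ab$} & \multicolumn{2}{c|}{Exit $aa$}\\
$n$ & (MHz) & $\eta_n$ & $A_n$ & $\vartheta'_n$ & $t$ & $G_n$ & $t$ & $G_n$\\ \hline
$ac$ & 0 & $-0.993$ & 0.508 & -- & $-0.164$ & 7.09 & & \\
$ac'$ & 1559 & 0.688 & $-1.393$ & 0.086 & $-0.412$ & 1.33 & & \\
$fb$ & 557.2 & 0.1280 & 7.573 & 0.168 & $-0.426$ & 1.94 & 0.250 & 2.02\\
$fb'$ & 2191 & 0.924 & $-0.321$ & 0.069 & 0.242 & 1.07 & 0.947 & 1.14\\
$ec$ & 541.2 & 0.1149 & 2.054 & 0.171 & $-0.071$ & 1.95 & & \\
$ec'$ & 2100 & 0.893 & $-0.400$ & 0.071 & $-0.179$ & 1.10 & & \\
$bd$ & 107.2 & $-0.424$ & 0.074 & 0.46 & & & & \\
$bd'$ & 1587 & 0.700 & $-0.549$ & 0.086 & & & & \\
$dd$ & 513.3 & 0.0916 & $-5.088$ & 0.176 & & & & \\
$dd'$ & 1993 & 0.855 & 0.181 & 0.074 & & & & \\
$ce$ & 256.0 & $-0.176$ & $-1.547$ & 0.273 & & & & \\
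$ce'$ & 1652 & 0.726 & 0.624 & 0.083 & & & & \\ \hline
\end{tabular}
\caption{The twelve channels of the 155\,G resonance, evaluated at $B=150$\,G. Blank entries correspond to vanishing spin matrix elements.}
\label{tab:case}
\end{table*}

In the $ac$ channel ($m=-5/2$) at 150\,G, the phases in Table~\ref{tab:case} give
\[
\mathcal M=\begin{pmatrix}8.310&-0.663&0\\-0.663&7.920&-1.455\\0&-1.455&7.082\end{pmatrix}.
\]
The middle eigenvalue is 8.084, with $(z_1,z_0,z_{-1})=(1,0.341,-0.495)$. It falls by about 0.13 per gauss, so the model places the resonance at 149.8\,G. The measured position is 154.7\,G. Offsets of this kind are usually removed by readjusting $a_{s,t}$ \cite{Hanna,Makrides}, which we do not do.

The amplitudes in Table~\ref{tab:case} give $N=15.8$ and $\sres=0.0149$. The exits $ab$ and $aa$ have $k^2=0.181$ and 0.355, and $\nu=1.040$ and 1.066. The inner sums in Eq.~(\ref{eq:work}) are $-6.37$ and 3.48. Thus $\Lambda=2.45\times10^{-6}$ and
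\begin{equation}
\ares=4.1\times10^6\,a_0,\qquad\gamma=2.0\times10^2\,{\rm s}^{-1}.
\end{equation}
The coupled channels results \cite{Naik} are $\sres=0.014$, $\ares=4.0\times10^6\,a_0$ and $\gamma=2.0\times10^2\,{\rm s}^{-1}$.

The formula predicts that 62\% of the lost pairs emerge in $aa$ and 38\% in $ab$. It also shows why width and loss go together. Both exits are fed mainly by the $fb$ component, which is proportional to $z_1$. By Eq.~(\ref{eq:chi}), the same coefficient supplies 85\% of the entrance amplitude.

\subsection{Bound state properties}

Close to threshold $\vartheta'_o\simeq\ab/2\kappa$. Equation (\ref{eq:tau}) then reduces to
\[
\tau\simeq\gamma^{-1}\left[1+1/(2\kappa R^*)\right],
\]
where $R^*=\ab/\sres=2.6\times10^3\,a_0$ is Petrov's length \cite{Petrov}. The bracket is the familiar inverse closed-channel fraction, but $\gamma$ is now a prediction.

At $B-B_0=-296$\,mG we use the relation $\kappa^2+\kappa/R^*=\delta\mu(B_0-B)$ with the measured $\delta\mu/h=2.35$\,MHz/G \cite{Jag}. This gives $\kappa=0.051$ and $\tau=5.7$\,ms. The measured lifetime at this detuning is 5.8(4)\,ms \cite{Jag}.

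\section{Survey of resonances}
\label{sec:survey}

\subsection{Known resonances}

\begin{table*}
\centering
\begin{tabular}{|c|ccccc|ccc|}
\hline
 & \multicolumn{5}{c|}{This work} & \multicolumn{3}{c|}{Coupled channels \cite{Naik}}\\
Channel & $B$ (G) & $(z_1,z_0,z_{-1})$ & $\sres$ & $\ares$ ($10^6a_0$) & $|\Delta M|=2$ & $B_0$ (G) & $\sres$ & $\ares$ ($10^6a_0$)\\ \hline
$ba$ & 211.0 & $(0,0,1)$ & 0.0050 & 170 & 2\% & 215.52 & 0.0048 & 160\\
$ab$ & 154.7 & $(1,0.193,-0.422)$ & 0.0088 & 5.2 & 0 & 159.60 & 0.0086 & 5.3\\
$ac$ & 136.6 & $(1,2.366,1.963)$ & 0.0042 & 8.0 & 44\% & 141.46 & 0.0040 & 7.5\\
$ac$ & 150.0 & $(1,0.341,-0.495)$ & 0.0149 & 4.1 & 62\% & 154.75 & 0.014 & 4.0\\
$ac$ & 158.0 & $(1,-1.124,0.596)$ & 0.0011 & 0.79 & 76\% & 162.89 & 0.0014 & 0.89\\
$aj$ & 110.5 & $(1,0,0)$ & 0.025 & 1.24 & 93\% & 114.78 & 0.027 & 1.08\\ \hline
\end{tabular}
\caption{Results of Eqs.~(\ref{eq:eig}), (\ref{eq:sres}), (\ref{eq:ares}) and (\ref{eq:work}). Each row was evaluated at the listed field $B$, which is within about 0.2\,G of the model's pole. The column $|\Delta M|=2$ is the predicted share of the loss that changes $M$ by two. The $ba$ channel corresponds to $m=-11/2$ in Eq.~(\ref{eq:chi}).}
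\label{tab:survey}
\end{table*}

Table~\ref{tab:survey} contains all six resonances that we evaluated. They include both ends of the range of $M$ and all three resonances of one channel. The positions are uniformly 4--5\,G too low. The resonance lengths agree with the coupled channels values within 15\%. The strengths agree within about 7\%, except for the weakest resonance, where two terms of $\chi_o$ partly cancel and the error is about 20\%.

Better agreement should not be expected. The region $r<10\,a_0$, where the true potentials are far from $-C_6/r^6$, contributes about 12\% of the dominant radial integral.

\subsection{Higher fields}

The channels that are free of spin-exchange loss and coupled to closed $s$-wave channels are $ba$ and $aa,\dots,aj$. Within the model, and with $\vartheta$ from Eq.~(\ref{eq:RF}), all their resonances obey
\begin{align}
\sres&<0.01 &&(300\,{\rm G}\leq B\leq2500\,{\rm G}),\label{eq:mid}\\
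\sres&<0.018\,(2500\,{\rm G}/B)^{4/3} &&(B\geq2500\,{\rm G}).\label{eq:high}
\end{align}
In the lossless channel $aa$,
\begin{equation}
\sres<0.001\qquad(B\geq300\,{\rm G}).
\label{eq:aa}
\end{equation}

We first collect three facts.

(i) Let $Q_n=\cot\delta-\cot\eta_n$. Equation (\ref{eq:eig}) implies $\sum_nQ_n\chi_n^2=0$. The entrance channel has $Q_o=4.71$. A closed channel has $Q_n>0$ unless its threshold lies between the triplet and singlet binding energies of a vibrational level. The first two such windows are 0.41--0.71\,GHz and 17.4--20.4\,GHz. A resonance therefore requires a threshold inside a window. Between windows, $Q$ increases with the threshold.

(ii) For $B\geq300$\,G, all thresholds lie below $E_{\max}=2\omega+1.5$\,GHz. The factor $\ab^2/\vartheta'(E_{\max})$ equals 16.8, 35.5 and 47.8 at 300, 1500 and 2500\,G. It grows more slowly than $B^{2/3}$. In addition, $s_+\leq107.6\,{\rm MHz}/(\omega+76\,{\rm MHz})$.

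(iii) Because $a_t>a_s>\ab$, Eq.~(\ref{eq:bound}) gives
\begin{equation}
\sres\leq0.082\,p\,\ab^2/\vartheta'(E_{\max}).
\label{eq:simple}
\end{equation}

{\em Fields above 2500\,G.} For $|m|\leq7/2$ we have
\[
\rho_m^2-x^2(1-4m^2/81)=(1-2mx/9)^2\geq0 .
\]
For $x>1$ this implies $\alpha_m^2\leq\frac12(1-\sqrt{1-x^{-2}})$. In the channels $aa,\dots,ai$ it follows that
\[
p\leq\tfrac12(\alpha_m^2+s_+^2)\leq p_*\equiv0.0044\,(2500\,{\rm G}/B)^2 .
\]
In $ba$, $p=s_-^2/2$ is also below $p_*$. Equation (\ref{eq:simple}) then gives Eq.~(\ref{eq:high}).

The channel $aj$ has $p\approx1/2$ and needs a separate argument. Here $\chi$ has a single coefficient, and we normalize $|\chi|=1$. The entrance channel contributes negatively to $\sum_n\chi_n^2\cot\eta_n=\cot\delta=4.06$. The channel $fi$ has weight below $1/2$ and lies at 1.2--1.3\,GHz, where $\cot\eta<2$. The two remaining channels, $ej$ and $fi'$, must therefore contribute more than 3, although their total weight is at most $p_*$. By the Cauchy-Schwarz inequality, their $A_n^2$ sum to at least $9/p_*$. Since $A_o^2\leq1/(2\sin^2\nu_t)<0.72$, Eq.~(\ref{eq:sres}) gives Eq.~(\ref{eq:simple}) with $p_*$ in place of $p$. This completes the proof of Eq.~(\ref{eq:high}).

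{\em Fields from 300 to 2500\,G.} Here $E_{\max}<15.6$\,GHz, which is below the second window. By the level energies of Sec.~\ref{sec:case}, every closed channel other than $(b,m+1)$ and $(c,m+2)$ lies above 0.77\,GHz. For $aj$ these two channels do not exist. For $ba$ the only such closed channel, $cb$, stays below 0.25\,GHz. By (i), neither $aj$ nor $ba$ has a resonance in this range.

For $ab,\dots,ai$ we use the $z_1$ row of Eq.~(\ref{eq:eig}). It involves only the six channels with Li in $a$, $e$ or $f$, all of which have $Q_n>0$. Labelling them by their Li state and the K prime, the row reads
\begin{align*}
&Dz_1+s_+c_+\alpha_m\beta_m\,S\,z_0=0,\\
&S=Q_o-Q_{a'}-Q_e+Q_{e'},
\end{align*}
where $D=\sum_nQ_n(\partial\chi_n/\partial z_1)^2\geq c_+^2\alpha_m^2Q_o$. Hence
\begin{equation}
\chi_o=-s_+\beta_mz_0\,(1-c_+^2\alpha_m^2S/D).
\label{eq:chio}
\end{equation}

We claim that $0\leq S\leq2Q_o$. The thresholds satisfy $E_{e'}=E_e+E_{a'}$, so $Q_{e'}\geq Q_{a'}$. Also $E_e<7.1$\,GHz, so $Q_e<4.6<Q_o$. Thus $S\geq0$.

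If $E_{e'}\leq8.1$\,GHz, then $Q_{e'}\leq Q_o$ and $S\leq2Q_o$. Otherwise $E_e$ and $E_{a'}$ both exceed 3.3\,GHz, because they differ by less than 1.5\,GHz. In that case $Q_e,Q_{a'}>3.7$ and $Q_{e'}<10.2$, which gives $S<7.6<2Q_o$.

The bracket in Eq.~(\ref{eq:chio}) therefore has modulus at most one, and
\[
\chi_o^2\leq s_+^2z_0^2\leq\tfrac12s_+^2|\chi|^2\leq\tfrac12s_+^2\sin^2\!\delta\;|v|^2 .
\]
With $|v|^2=\sum_nA_n^2$, this becomes $A_o^2\leq\xi\sum_nA_n^2$, where $\xi=0.041\,s_+^2$. Equation (\ref{eq:sres}) gives
\[
\sres\leq\frac{\xi}{1-\xi}\,\frac{\ab^2}{\vartheta'(E_{\max})}.
\]
By (ii), this is below 0.0096 for all $B\geq300$\,G.

{\em The lossless channel.} Between 300 and 1500\,G, the thresholds $bb$ and $cc$ lie less than 0.40\,GHz above $aa$. No channel is in a window, so there is no resonance. Above 1500\,G we insert $p=s_+^2/2$ into Eq.~(\ref{eq:simple}). By (ii), the result is at most $0.082\times3.2\times10^{-4}\times35.5<0.001$. This proves Eq.~(\ref{eq:aa}) and completes the proof of Eq.~(\ref{eq:mid}).

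\section{Conclusions}
\label{sec:concl}

The spin-dipole decay of the Li-K resonances is fixed, to about 15\% in the six cases tested, by the three parameters that fix their elastic properties. The calculation needs a matrix of size at most three and two universal functions. It is less accurate than a coupled channels calculation, but it needs no potential curves. Equations (\ref{eq:exit})--(\ref{eq:tau}) and (\ref{eq:bound}) hold in the model for any heteronuclear alkali pair. For heavy atoms, second-order spin-orbit coupling would have to be added to the decay amplitude.

The bounds answer, within the model, whether higher fields offer a strong resonance. From 300 to 2500\,G no resonance reaches the strength of the 155\,G resonance. At no field above 300\,G does one reach the largest known value, $\sres=0.032$ \cite{Naik}. Lossless resonances above 300\,G have less than half the strength, 0.0023, of the two known ones. Raising the field therefore does not yield a resonance that is both strong and lossless.

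These bounds concern resonances caused by $s$-wave molecular states. They also inherit the energy-independent short-range phases of the model, which become less reliable for the deeply bound levels that cross threshold at kilogauss fields.

\end{document}
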